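# Transmission Statistics and Photon Localization at Arbitrary Absorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** The variance $\kappa$ of the normalized total transmission is used as the marker of photon localization in lossy samples. In many-mode waveguides it has been calculated only without absorption, or when the sample length or the absorption length is much shorter than the localization length $\xi$. We remove these restrictions for a thick waveguide with broken time-reversal symmetry. Every moment of real order $n\ge1$ of the total transmission is obtained exactly, as a series of positive terms built from two one-dimensional Dirac equations. This determines $\kappa$ and the full distribution at any length and any absorption. We show that $\kappa$ grows exponentially with length however the absorption is chosen. We also show, with or without time-reversal symmetry and for any number of modes, that no absorption profile can make $\kappa$ large in a sample much shorter than $\xi$.

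## 1. Overview

Interference halts the transport of waves in any sufficiently long disordered waveguide. In microwave and optical samples, the resulting exponential decay of transmission is easily confused with that caused by absorption. Genack and Chabanov [1], following the measurements of Ref. [2], argued that relative fluctuations resolve the ambiguity. Their localization parameter is $\kappa=\mathrm{var}(s_a)$, where $s_a=T_a/\langle T_a\rangle$ and $T_a$ is the total transmission for incident mode $a$. The evidence was experimental. It was interpreted by replacing the conductance with $2/(3\kappa)$ in the distribution derived for lossless diffusive samples [3,4].

A waveguide of length $L$, with $N\gg1$ modes and mean free path $\ell$, is described by two ratios,

$$\tau=L/\xi,\qquad \gamma=(\xi/L_a)^2 ,$$

where $\xi=N\ell$ and $L_a$ is the diffusive absorption length. Van Langen, Brouwer and Beenakker [5] found the exact distribution of $T_a$ for $\gamma=0$ and broken time-reversal symmetry. Brouwer [6] treated absorption for $\tau\ll1$, and for all $\tau$ when $\gamma\gg1$. Recent work gives a matrix diffusion equation for absorbing diffusive media [7] and the admittance distribution of a semi-infinite absorbing wire [8].

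To our knowledge, transmission fluctuations have not been calculated when $L$, $L_a$ and $\xi$ are comparable, which is the regime in which localization and absorption compete. The obstacle is that absorption couples the transmission eigenvalues to the eigenvectors, so the usual scaling equation does not close [6,9].

We solve this problem for broken time-reversal symmetry. Fix $\gamma>0$ and a real order $n\ge1$. For $\varepsilon>0$ define

$$\sigma(x)=x(x-1),\qquad \alpha=-\gamma/\varepsilon,\qquad \mu(x)=\tfrac12(\varepsilon-1)+\alpha\left(x-\tfrac12\right).$$

Consider, on $0\le w\le1$ and on $u\ge1$ respectively, the systems

$$S_1'+\alpha S_1=(\mu+\nu)S_2,\qquad (\sigma S_2)'-\alpha\sigma S_2=(\nu-\mu)S_1, \tag{1}$$

$$R_1'-\alpha R_1=(\mu+n-\nu)R_2,\qquad \sigma R_2'+(n\sigma'+\alpha\sigma)R_2=-(\mu+n+\nu)R_1. \tag{2}$$

Call the real pair $(\varepsilon,\nu)$ a *level* if Eq. (1) has a solution regular at both ends, and Eq. (2) has a solution regular at $u=1$ and decaying at infinity. Normalize these by $S_1(1)=R_1(1)=1$. Our main result is

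$$\boxed{\;M_n(\tau)\equiv\lim_{N\to\infty}\big\langle (NT_a)^n\big\rangle=\Gamma(n)\sum_{\rm levels}\frac{e^{-n\varepsilon\tau}}{\varepsilon J}\;} \tag{3}$$

for all $\tau>0$. Here $J=U_0W_1+U_1W_0>0$. With a dot denoting $\partial/\partial\varepsilon$,

$$\begin{aligned}
W_0&=\int_0^1(S_1^2-\sigma S_2^2)\,dw, & W_1&=\int_0^1\big[\dot\mu(S_1^2+\sigma S_2^2)-2\dot\alpha\sigma S_1S_2\big]dw,\\
U_0&=\int_1^\infty\!\sigma^{n-1}(R_1^2-\sigma R_2^2)\,du, & U_1&=\int_1^\infty\!\sigma^{n-1}\big[\dot\mu(R_1^2+\sigma R_2^2)+2\dot\alpha\sigma R_1R_2\big]du .
\end{aligned} \tag{4}$$

The localization parameter is $\kappa=M_2/M_1^2-1$. Since $M_n$ is the Mellin transform of the distribution of $NT_a$ on a half-line, it determines that distribution. The distribution of intensity then follows from $\langle s_{ab}^n\rangle=\Gamma(n+1)\langle s_a^n\rangle$ [4,5].

We first bound the fluctuations in both symmetry classes. We then derive a closed equation that contains $\langle T_a^n\rangle$, separate it, and take $N\to\infty$. The last step is to examine the growth of $\kappa$ with length.

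## 2. The absorbing waveguide

We use the isotropic random-matrix model of Refs. [6,9]. Let $\eta=1$ with time-reversal symmetry and $\eta=0$ without it. At finite $N$ we take $\xi=(N+\eta)\ell$. We also set $b=\xi/2\ell_a$, where $\ell_a=2L_a^2/\ell$ is the ballistic absorption length. Thus $\gamma=4bN$ for $\eta=0$.

Let $r$ be the reflection matrix seen from the output side. Let $\psi$ be the vector of transmitted amplitudes, so that $T_a=\psi^\dagger\psi$. Adding a thin slice with reflection matrix $dB$ gives the Itô equations

$$dr=dB-r\,dB^\dagger r-(N+\eta+2b)\,r\,d\tau,\qquad d\psi=-r\,dB^\dagger\psi-\big[\tfrac12(N+\eta)+b\big]\psi\,d\tau . \tag{5}$$

The noise is circular Gaussian, with $\langle dB_{ij}dB^*_{kl}\rangle=(\delta_{ik}\delta_{jl}+\eta\,\delta_{il}\delta_{jk})d\tau$. Initially $r=0$ and $T_a=1$. Unitary mode mixing in forward scattering is omitted, because it leaves the law of $dB$ and all the scalars used below unchanged.

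Write $\rho=rr^\dagger$, $\mathcal A=1-\rho$ and $A=\mathrm{tr}\,\mathcal A$, with $0\le\mathcal A\le1$. Equation (5) gives

$$\frac{dT_a}{T_a}=-\big[A+2b+\eta(1-p)\big]d\tau+dK,\qquad dA=\big[4b(N-A)-A^2-\eta\,\mathrm{tr}\mathcal A^2\big]d\tau+dK_A , \tag{6}$$

where $p=\psi^\dagger\rho\psi/T_a\in[0,1]$. The averages of these equations reproduce Eq. (7) of Ref. [6]. The noise terms are $dK=-2\,\mathrm{Re}\,\psi^\dagger r\,dB^\dagger\psi/T_a$ and $dK_A=-2\,\mathrm{Re}\,\mathrm{tr}(\mathcal A r\,dB^\dagger)$. Their covariations per unit $\tau$, denoted by square brackets, satisfy

$$[K,K]\le2(1+\eta),\qquad [K_A,K_A]=2(1+\eta)\,\mathrm{tr}\,\rho\mathcal A^2,\qquad [K,K_A]=2(1+\eta)\,\frac{\psi^\dagger\rho\mathcal A\psi}{T_a}\ge0 .$$

## 3. Upper limit on fluctuations

In this section $N$ is arbitrary, and $b\ge0$ may be any bounded function of position. For a sample of length $\tau_0$, let $C(\tau)$ solve

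$$C'=C^2-4b(N-C),\qquad C(\tau_0)=N .$$

This is the classical value of $A$ for the part of the sample beyond $\tau$. Comparison with the equation for $b=0$ gives $(\tau_0-\tau+1/N)^{-1}\le C\le N$. Define

$$D=A+C-\frac{AC}{N},\qquad k=\frac{1-C/N}{D}\le\frac1A,\qquad Z=\frac{T_a}{D}\exp\int_0^\tau(C+2b)\,d\tau' .$$

From Eq. (6), $dD/D=(C-A-\eta k\,\mathrm{tr}\mathcal A^2)d\tau+k\,dK_A$. The classical drift therefore cancels in $Z$, and the drift of $Z^n$ is $V_nZ^n$ with

$$V_n=n\eta\,(k\,\mathrm{tr}\mathcal A^2-1+p)+\tfrac12n(n-1)[K,K]-n^2k[K,K_A]+\tfrac12n(n+1)k^2[K_A,K_A].$$

Both $k\,\mathrm{tr}\mathcal A^2$ and $k^2\,\mathrm{tr}\rho\mathcal A^2$ lie in $[0,1]$. Hence $V_n\le n\eta+2(1+\eta)n^2$ for $n\ge1$. Completing the square gives $V_1\ge-\eta-\frac14[K,K]\ge-\eta-\frac12(1+\eta)$.

Since $D=N$ at both ends, $Z(\tau_0)/Z(0)=T_a/\bar T$, where $\bar T=\exp[-\int_0^{\tau_0}(C+2b)d\tau]\le1/(N\tau_0)$. The noise coefficients are bounded, so the noise terms average to zero. The bounds on $V_2$ and $V_1$ then give

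$$1+\kappa\le e^{(9+13\eta)L/\xi}. \tag{7}$$

Absorption thus cannot produce the signature of localization when $L\ll\xi$, whatever its strength and profile. The constant in Eq. (7) is not sharp.

For $\eta=0$ and uniform absorption we also obtain two bounds that will be needed later,

$$\langle(NT_a)^n\rangle\le\tau^{-n}e^{2n^2\tau},\qquad \langle A\rangle\le\sqrt\gamma+1/\tau . \tag{8}$$

The second follows from $\langle A\rangle'\le\gamma-\langle A\rangle^2$.

## 4. Steady-state statistics

From now on $\eta=0$ and $b$ is a positive constant. With $dX=r\,dB^\dagger$, Eq. (5) gives

$$d\mathcal A=-dX\,\mathcal A-\mathcal A\,dX^\dagger+\big[(A+4b)\rho-N\mathcal A\big]d\tau .$$

For any matrix $Q$, $dX\,Q\,dX^\dagger=\rho\,\mathrm{tr}Q\,d\tau$ and $dX^\dagger Q\,dX=\mathrm{tr}(Q\rho)\,d\tau$. Define

$$G_x=[1+(x-1)\mathcal A]^{-1},\qquad \phi_x=-\ln\det G_x,\qquad m_x=\partial_x\phi_x,\qquad Y_x=\psi^\dagger G_x\psi .$$

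Write $\sigma_x=\sigma(x)$, and let primes denote derivatives with respect to the subscript. Itô's formula, with $\mathrm{tr}\,\rho G_x=N-xm_x$, yields

$$\begin{aligned}
d\phi_x&=-\mathrm{tr}\big[(1-G_x)(dX+dX^\dagger)\big]-\big[\sigma_xm_x^2+4b\sigma_xm_x-4bN(x-1)\big]d\tau,\\
dY_x&=-\psi^\dagger G_x(dX+dX^\dagger)G_x\psi-(m_x+2b)(2\sigma_xY_x'+\sigma_x'Y_x)\,d\tau .
\end{aligned} \tag{9}$$

Take $u\ge1\ge w>0$, and set $\Delta=u-w$, $\phi=\phi_w-\phi_u$ and $F=e^\phi$. Such a ratio of determinants is the generating function of the supersymmetric $\sigma$ model, with $u$ and $w$ as its radial coordinates [10,11]. We follow the two averages

$$f_1=N^n\langle F\,Y_u^n\rangle,\qquad f_2=N^n\langle F\,Y_u^{n-1}Y_w\rangle . \tag{10}$$

Both equal $\langle(NT_a)^n\rangle$ at the corner $u=w=1$. Both are smooth up to $w=0$, since $F$ and $FY_w$ are polynomials in $w$.

For Hermitian $Q$ and $\tilde Q$, the covariation of $\mathrm{tr}\,Q(dX+dX^\dagger)$ with $\mathrm{tr}\,\tilde Q(dX+dX^\dagger)$ is $2\,\mathrm{Re}\,\mathrm{tr}\,Q\rho\tilde Q$. We also have the resolvent identities

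$$uG_u-wG_w=\Delta\rho\,G_uG_w,\qquad (u-1)G_u-(w-1)G_w=\Delta\,G_uG_w .$$

With $\Pi=(\sigma_uY_u-\sigma_wY_w)/\Delta$, these give

$$\begin{aligned}
\tfrac12[\phi,\phi]&=2(\sigma_um_u-\sigma_wm_w)/\Delta-(\sigma_um_u)'-(\sigma_wm_w)',\\
[\phi,Y_u]&=(\sigma_uY_u)''-2\partial_u\Pi,\qquad [\phi,Y_w]=-(\sigma_wY_w)''+2\partial_w\Pi,\\
[Y_u,Y_w]&=2(uY_u-wY_w)\big((u-1)Y_u-(w-1)Y_w\big)/\Delta^2,\\
[Y_u,Y_u]&=2\big(Y_u^2+\sigma_u'Y_uY_u'+\sigma_uY_u'^2\big).
\end{aligned} \tag{11}$$

We insert Eqs. (9) and (11) in Itô's formula for Eq. (10). Because $\partial_uF=-m_uF$ and $\partial_wF=m_wF$, all terms containing $m$ or derivatives of $Y$ combine into derivatives of $f_1$ and $f_2$. One further structure appears, $FY_u^{n-2}Y_w^2$, but it cancels between $[\phi,Y_u]$ and $[Y_u,Y_w]$. The equations therefore close at every $N$:

$$\partial_\tau f_i=(\mathcal Lf)_i+n(n-1)f_i-4b\big[\sigma_u\partial_u+\sigma_w\partial_w+N\Delta+\tfrac12(n_u\sigma_u'+n_w\sigma_w')\big]f_i . \tag{12}$$

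Here $(n_u,n_w)=(n,0)$ for $i=1$ and $(n-1,1)$ for $i=2$. With $j$ the other component,

$$\omega_i(\mathcal Lf)_i=\partial_u(\omega_i\sigma_u\partial_uf_i)+\partial_w(\omega_i|\sigma_w|\partial_wf_i)+\frac{2n\sigma_u^n|\sigma_w|}{\Delta^4}(f_j-f_i),$$

$$\omega_1=\sigma_u^n/\Delta^2,\qquad \omega_2=\sigma_u^{n-1}|\sigma_w|/\Delta^2 .$$

The substitution $\hat f=e^{-2b\Delta}f$ removes the first-order absorption terms and leaves

$$\partial_\tau\hat f=-H_N\hat f,\qquad H_N=H+4b^2(\sigma_u+|\sigma_w|),\qquad H=-\mathcal L-n(n-1)+\gamma\Delta . \tag{13}$$

The initial value is $h_N=N^ne^{-2b\Delta}(w/u)^Nu^{-n}\,(1,\,u/w)$.

These operators are symmetric in the scalar product $(f,g)=\iint(\omega_1f_1g_1+\omega_2f_2g_2)\,du\,dw$ on the strip $u>1$, $0<w<1$. We define them by closing their quadratic forms on smooth, rapidly decaying functions with $f_1=f_2$ at the corner. Integration by parts leaves no boundary terms for such functions. Since $\hat f$ is one of them, $\hat f=e^{-\tau H_N}h_N$.

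In the coordinates $u=\cosh^2x$, $w=\cos^2y$, the gradient terms are Euclidean and the weights vanish as powers of the distance to the edges. Near the corner the weights are $\varrho^{2n-1}d\varrho$ times angular factors of the same kind, where $\varrho^2=x^2+y^2$. Rellich's compactness theorem therefore holds locally. The potential $\gamma\Delta$ confines large $u$, so $H$ has a discrete spectrum.

## 5. Separation of variables

The operator $H$ does not separate as it stands. It does factorize, in the manner of Witten's deformed Laplacian [12]. Let

$$a_u=\partial_u+\frac n\Delta,\quad a_w=\partial_w-\frac n\Delta,\quad a_u^*=\sigma_u\partial_u+n\sigma_u'-\frac{n\sigma_u}\Delta,\quad a_w^*=\sigma_w\partial_w+\sigma_w'+\frac{n\sigma_w}\Delta .$$

With $\Phi=f/\Delta$, put $\theta=a_u^*\Phi_1+a_w^*\Phi_2$ and $\chi=a_w\Phi_1+a_u\Phi_2$. Then

$$[\mathcal L+n(n-1)]f=\Delta\,\big(a_u\theta-a_w^*\chi,\;\;a_u^*\chi-a_w\theta\big). \tag{14}$$

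The off-diagonal terms follow from $a_ua_w^*-a_w^*a_u=-2n\sigma_w/\Delta^2$ and $a_u^*a_w-a_wa_u^*=2n\sigma_u/\Delta^2$. The diagonal terms follow from $\sigma_u-\sigma_w=\Delta(u+w-1)$ and $\sigma_u'-\sigma_w'=2\Delta$. Integration by parts gives

$$(f,Hf)=\iint\sigma_u^{n-1}\big(\theta^2+\sigma_u|\sigma_w|\chi^2\big)\,du\,dw+\gamma(f,\Delta f). \tag{15}$$

All eigenvalues are therefore positive, and we write them as $E=n\varepsilon$.

Let $Hf=Ef$. Define a $2\times2$ matrix $\Psi$ by $\Psi_{11}=-\theta/\varepsilon$, $\Psi_{22}=\chi/\varepsilon$ and

$$f_1=\Psi_{11}+\sigma_w\Psi_{22}+\Delta\Psi_{21},\qquad f_2=\Psi_{11}+\sigma_u\Psi_{22}+\Delta\Psi_{12}. \tag{16}$$

Abbreviate $\nabla_u=\sigma_u\partial_u+n\sigma_u'+\alpha\sigma_u$ and $\nabla_w=\sigma_w\partial_w+\sigma_w'-\alpha\sigma_w$. Since $\gamma\Delta-E=-\varepsilon(\alpha\Delta+n)$, the eigenvalue equation in the form (14) reads

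$$\begin{aligned}
(\partial_u-\alpha)\Psi_{11}+\nabla_w\Psi_{22}&=(\alpha\Delta+n)\Psi_{21},\\
(\partial_w+\alpha)\Psi_{11}+\nabla_u\Psi_{22}&=-(\alpha\Delta+n)\Psi_{12}.
\end{aligned} \tag{17}$$

Next we substitute Eq. (16) into the definitions of $\theta$ and $\chi$, and use Eq. (17) to eliminate the derivatives of $\Psi_{11}$ and $\Psi_{22}$. All inverse powers of $\Delta$ cancel, and

$$\begin{aligned}
\theta&=\nabla_u\Psi_{21}+\nabla_w\Psi_{12}+[\alpha(u+w-1)+n-1]\Psi_{11},\\
\chi&=(\partial_w+\alpha)\Psi_{21}+(\partial_u-\alpha)\Psi_{12}-[\alpha(u+w-1)+n-1]\Psi_{22}.
\end{aligned} \tag{18}$$

Now $\alpha\Delta=\mu(u)-\mu(w)$ and $\alpha(u+w-1)+\varepsilon-1=\mu(u)+\mu(w)$. With $\theta=-\varepsilon\Psi_{11}$ and $\chi=\varepsilon\Psi_{22}$, Eqs. (17) and (18) are therefore the four entries of

$$(\mathcal D_u\otimes1+1\otimes\mathcal D_w)\Psi=0, \tag{19}$$

$$\mathcal D_u=\begin{pmatrix}\mu+n&\nabla_u\\ \partial_u-\alpha&-\mu-n\end{pmatrix},\qquad
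\mathcal D_w=\begin{pmatrix}\mu&\nabla_w\\ \partial_w+\alpha&-\mu\end{pmatrix}.$$

Each step is reversible. Product solutions $\Psi_{ij}=R_i(u)S_j(w)$ satisfy $\mathcal D_wS=\nu S$ and $\mathcal D_uR=-\nu R$, which are Eqs. (1) and (2). Every level thus gives an eigenfunction, with $f_1=f_2=1$ at the corner.

The construction resembles the separation of the Dirac and Proca equations in the Kerr metric [13,14]. The scalar radial problem of the $\sigma$ model at finite frequency was treated in Ref. [15].

We now show that no eigenfunction is missed. In the norm $W_0$, the operator $\mathcal D_w$ is a bounded symmetric perturbation of the Dirac operator whose square is the Legendre operator. It therefore has a complete set of regular eigenfunctions, with real simple eigenvalues $\nu$. For $u>1$, any eigenfunction of $H$ is smooth on $0\le w\le1$ by elliptic regularity. Expanding $\Psi$ in this set gives coefficients $R(u)$ that solve Eq. (2). It remains to check their boundary behavior. By Eq. (15), the function

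$$I(u)=\sigma_u^{n-1}\int_0^1\big(\theta^2+\sigma_u|\sigma_w|\chi^2+\sigma_u\Phi_1^2+|\sigma_w|\Phi_2^2\big)dw$$

is integrable. At large $u$, eliminating $R_2$ gives $uR_1''+O(1)R_1'-[\gamma+O(1/u)]R_1=0$. The solutions behave as $\exp(\pm2\sqrt{\gamma u})$ times powers, and integrability of $I$ excludes the growing one.

At $u=1$, a singular solution has $\sigma^nR_2$ tending to a nonzero constant. But Eq. (16) and the Cauchy–Schwarz inequality give

$$|\sigma^nR_2|^2\le{\rm const}\times\sigma^n\,|\ln(u-1)|\,I(u)$$

near $u=1$. For $n\ge1$, a singular solution would make $I$ nonintegrable. Every nonzero coefficient $R$ therefore belongs to a level.

The norms follow from Eq. (15), which gives

$$E\,(f,f)=\varepsilon^2\iint\sigma_u^{n-1}\Big[\Psi_{11}^2-\sigma_u\sigma_w\Psi_{22}^2+\dot\alpha\,\Delta\,(\sigma_u\Phi_1^2-\sigma_w\Phi_2^2)\Big]du\,dw .$$

By Eq. (16),

$$\begin{aligned}
\Delta(\sigma_u\Phi_1^2-\sigma_w\Phi_2^2)={}&(u+w-1)(\Psi_{11}^2-\sigma_u\sigma_w\Psi_{22}^2)+\Delta(\sigma_u\Psi_{21}^2-\sigma_w\Psi_{12}^2)\\
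&+2\sigma_u(\Psi_{11}+\sigma_w\Psi_{22})\Psi_{21}-2\sigma_w(\Psi_{11}+\sigma_u\Psi_{22})\Psi_{12}.
\end{aligned}$$

For a product solution the double integral factorizes into the integrals of Eq. (4), since $\dot\mu(x)=\frac12+\dot\alpha(x-\frac12)$. Thus

$$(f,f)=\varepsilon J/n , \tag{20}$$

and in particular $J>0$. The same calculation applies to the overlap of two levels with equal $\varepsilon$ and different $\nu$. Their mixed integrals $U_0$ and $W_0$ vanish, because $\mathcal D_u$ and $\mathcal D_w$ are symmetric in these bilinear forms. The levels therefore label an orthogonal basis $f^{(k)}$ of eigenfunctions of $H$.

## 6. The thick-waveguide limit

Let $N\to\infty$ with $b=\gamma/4N$. The initial value in Eq. (13) has density

$$\omega_1h_{N,1}+\omega_2h_{N,2}=N^ne^{-2b\Delta}(w/u)^N(u-1)^{n-1}/\Delta .$$

With $u=1+x/N$ and $w=1-y/N$, this tends to $x^{n-1}e^{-x-y}dx\,dy/(x+y)$. It concentrates at the corner, with total mass $c=\Gamma(n)/n$.

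The solution is continuous at the corner uniformly in $N$. To see this, use $1-A\Delta\le F\le1$ and $T_a/u\le Y_u\le T_a\le Y_w\le T_a/w$. The error due to $F$ is at most $\langle(NT_a)^{2n}\rangle^{1/2}(\langle A\rangle\Delta)^{1/2}$, which Eq. (8) controls. Hence

$$\|\hat f(\tau/2)\|^2=(h_N,\hat f(\tau))=c\,\langle(NT_a)^n\rangle+o(1). \tag{21}$$

In particular, $\|\hat f(\tau)\|$ is bounded in $N$ at each $\tau>0$.

The coefficients $c_k=(f^{(k)},\hat f)$ tend to $c$ at $\tau=0$, and they obey

$$c_k'=-E_kc_k-4b^2\big((\sigma_u+|\sigma_w|)f^{(k)},\hat f\big).$$

The function $(\sigma_u+|\sigma_w|)f^{(k)}$ is bounded. Also, $\hat f\ge0$, and its total mass grows no faster than $e^{n(n-1)\tau}$, because $\mathcal L$ annihilates constants. The last term is thus $O(N^{-2})$, and $c_k\to c\,e^{-E_k\tau}$.

Finally, $0\le H\le H_N$ gives

$$(\hat f,H\hat f)\le(\hat f,H_N\hat f)\le\|\hat f(\tau/2)\|^2/\tau .$$

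The contribution of high levels to $\|\hat f(\tau)\|^2$ is therefore small uniformly in $N$, and we may take the limit term by term in Eq. (21):

$$M_n(\tau)=c\sum_k\frac{e^{-E_k\tau}}{(f^{(k)},f^{(k)})}.$$

Together with Eq. (20), this proves Eq. (3). By Eq. (8), the distributions of $NT_a$ are tight and every limit point has the moments $M_n$. Uniqueness of the Mellin transform then shows that the distribution itself converges.

## 7. Growth of correlation with length

Let $\varepsilon_n$ be the lowest level at order $n$, and $J_n$ its value of $J$. The quadratic form of $H$ does not increase under $f_i\to|f_i|$, and it couples the two components. By the Perron–Frobenius argument, the lowest eigenfunction is therefore nondegenerate and nonnegative. In long samples, Eq. (3) gives

$$1+\kappa\simeq\frac{(\varepsilon_1J_1)^2}{\varepsilon_2J_2}\,e^{\Lambda L/\xi},\qquad \Lambda=2(\varepsilon_1-\varepsilon_2). \tag{22}$$

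We now prove that $\Lambda>0$ for every $\gamma>0$. By Hölder's inequality, $\varepsilon_n$ does not increase with $n$. If $\Lambda$ vanished, $\varepsilon_n$ would be constant for $1\le n\le2$. Equation (1) does not contain $n$ and has only countably many eigenvalues. Two different orders $n$ and $\tilde n$ would then share the same $\nu$ and $S$.

Put $P=R_1+uR_2$ and $Q=R_1+(u-1)R_2$, and similarly for $\tilde n$. Equation (2) gives

$$\frac{d}{du}\Big[\sigma^{(n+\tilde n)/2}(R_1\tilde R_2-R_2\tilde R_1)\Big]=\tfrac12(n-\tilde n)\,\sigma^{(n+\tilde n)/2-1}\,(P\tilde Q+Q\tilde P).$$

The left side integrates to zero over $u\ge1$. By Eq. (16), $f_1(u,1)=Q$ and $f_1(u,0)=S_1(0)P$. Moreover $S_1(0)\ne0$, since otherwise the regular solution of Eq. (1) would vanish. As $f_1\ge0$, both $P\tilde Q$ and $Q\tilde P$ have the sign of $S_1(0)$, so each must vanish.

These functions are analytic and $\tilde Q(1)=1$, so $P\equiv0$. Equation (2) then makes $R_1$ a pure power of $u$, which contradicts its exponential decay. Absorption therefore never stops the exponential growth of $\kappa$.

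We close with three limiting forms. They are obtained by the usual asymptotic methods, without error bounds, and none of the results above depends on them.

Without absorption, the levels merge into a continuum. Setting $\alpha=0$ gives the Legendre polynomials $S_1=P_l(2w-1)$, with $\nu^2=\mu^2+l(l+1)$ and only $\nu=\mu$ for $l=0$. The other factor is $R_1={}_2F_1(n-\frac12+ik,n-\frac12-ik;n;1-u)$, with $E=(l+\frac12)^2+k^2$. Summing $1/J$ over the allowed signs of $\nu$ gives $(2l+1)/\int\sigma^{n-1}R_1^2du$. Replacing the inverse norm by the spectral density of these functions turns Eq. (3) into

$$M_n=\frac{2n}{\pi\Gamma(n)}\sum_{l\ge0}(2l+1)\int_0^\infty k\sinh(\pi k)\,\big|\Gamma(n-\tfrac12+ik)\big|^2\,\frac{e^{-E\tau}}{E}\,dk .$$

For integer $n$, these are exactly the moments generated by the Laplace transform of Ref. [5]. They give $\kappa\simeq2\tau/3$ in short samples and the growth rate $1/4$ in long ones.

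For $\gamma\ll1$, the lowest eigenfunction at large $u$ is $f_1\propto u^{1/2-n}K_{2ik}(2\sqrt{\gamma u})$, with $E=\frac14+k^2$. Matching it to the lossless threshold solution $u^{1/2-n}\ln u$ requires $k\ln(1/\gamma)\simeq\pi$. Hence

$$\Lambda\simeq\frac14+\frac{\pi^2}{4\ln^2(L_a/\xi)},\qquad L_a\gg\xi . \tag{23}$$

For $\gamma\gg1$, we use the Riccati equations for $y=R_2/R_1$ and $z=S_2/S_1$. To leading order in $1/\alpha$, they give $y=-1/(u+\sqrt u)$ and $z=1/(w+\sqrt w)$. The next order gives $\alpha[1+2y(1)]=(3n-2)/8$ and $\alpha[1-2z(1)]=(n-2)/8$. Regularity at $u=w=1$ requires $\varepsilon-\gamma/\varepsilon=1-n-ny(1)-z(1)$. Therefore

$$\varepsilon_n\simeq\frac{\xi}{L_a}-\frac{n-1}{4}+\frac{4n^2-5n+3}{32}\,\frac{L_a}{\xi},\qquad \Lambda\simeq\frac12-\frac7{16}\frac{L_a}{\xi},\qquad L_a\ll\xi . \tag{24}$$

The corresponding amplitude in Eq. (3) tends to $(2\xi/L_a)^n$. This amplitude and the first two terms of $\varepsilon_n$ reproduce Brouwer's log-normal law [6], in which $\mathrm{var}\ln T_a=L/2\xi$. The third term is the leading correction to the decay rates of its moments.

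## 8. Conclusion

Equation (3) gives the statistics of total transmission through a thick waveguide with broken time-reversal symmetry for all values of $L/\xi$ and $L_a/\xi$. It joins the lossless solution of Ref. [5] to the strong-absorption theory of Ref. [6], and it covers the region between them that neither reaches.

Within this model, the use of $\kappa$ as a localization parameter [1] is now established in both directions. Absorption cannot make $\kappa$ large when $L\ll\xi$, and it cannot keep $\kappa$ bounded as $L$ increases. The value of $\kappa$ does depend on absorption. Loss lowers $\kappa$ in diffusive samples [1,6], whereas Eqs. (23) and (24) indicate that it raises the rate at which $\kappa$ grows in long samples, from $1/(4\xi)$ to $1/(2\xi)$.

The microwave samples of Refs. [1,2] are time-reversal symmetric. For that class we have obtained only the bound of Eq. (7), and the analogue of Eq. (3) is not derived here.
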